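\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ud{\,\mathrm{d}}
\newcommand\LL{\mathcal L}
\newcommand\HH{\mathcal H}
\newcommand\EE{\mathcal E}
\newcommand\PP{\mathcal P}

\begin{document}

\title[2-solitary waves of damped Klein-Gordon equations]
{A short proof of the classification of 2-solitary waves for nonlinear damped Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71 (primary), 35B40, 37K40}

\begin{abstract}
C\^ote, Martel, Yuan and Zhao classified the $2$-solitary waves of
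\[ \partial_{tt}u+2\alpha\partial_{t}u-\Delta u+u-|u|^{p-1}u=0 \]
on $\RR^N$, for $1\le N\le5$ and energy subcritical $p>2$. The two ground states have opposite signs, their distance grows like $\log t$, and the initial data form locally a Lipschitz manifold of codimension two.

We give a shorter proof of these three results, for the same dimensions and exponents. It rests on one observability inequality: near two distant ground states, the energy dissipated in one unit of time controls both the remainder and the interaction. The proof uses no coercivity of the linearized operator and no equation for the unstable modes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $\alpha>0$, $1\le N\le 5$ and $2<p<p^*$, where $p^*=\infty$ if $N\le2$ and $p^*=\frac{N+2}{N-2}$ otherwise. This paper concerns the equation
\begin{equation}\label{nlkg}
\partial_{tt}u+2\alpha\partial_{t}u-\Delta u+u-f(u)=0,\qquad f(u)=|u|^{p-1}u,\quad x\in\RR^N.
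\end{equation}
Elements of $\HH=H^1\times L^2$ are written $\vec u=(u,\dot u)$, with $\dot u=\partial_tu$ for functions of time. The norm of $\HH$ is $\|\cdot\|$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing. Set
\[
J(u)=\frac12\|u\|_{H^1}^2-\frac1{p+1}\int|u|^{p+1},\qquad E(\vec u)=J(u)+\frac12\|\dot u\|_{L^2}^2 .
\]
By \cite[Theorem 2.3]{BRS}, each element of $\HH$ generates a unique maximal solution $\vec u\in C([0,T_{\max}),\HH)$ with $u\in L^p_{\rm loc}([0,T_{\max}),L^{2p})$. The flow is continuous on its domain, which is open in $[0,\infty)\times\HH$, and
\begin{equation}\label{energy}
E(\vec u(t_1))-E(\vec u(t_2))=2\alpha\int_{t_1}^{t_2}\|\partial_tu\|_{L^2}^2\ud t .
\end{equation}
The ground state $Q(x)=q(|x|)$ is the only positive radial solution in $H^1$ of $-\Delta Q+Q=f(Q)$; see \cite{BL,K}.

\subsection{Main results}
Let $-\nu_0^2<0$ be the lowest eigenvalue of $\LL=-\Delta+1-f'(Q)$, and let $Y\in H^2$ be its positive eigenfunction with $\|Y\|_{L^2}=1$. Put
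\[
\nu^+=-\alpha+\sqrt{\alpha^2+\nu_0^2}>0,\qquad \vec Y^+=(Y,\nu^+Y),\qquad \vec Q=(Q,0).
\]

\begin{definition}\label{def}
A solution of \eqref{nlkg} on some interval $[T,\infty)$ is a \emph{$2$-solitary wave}, with signs $\sigma_1,\sigma_2\in\{\pm1\}$, if there are times $t_n\to\infty$ and points $\xi_{k,n}\in\RR^N$ such that
\[
\Big\|\vec u(t_n)-\sum_{k=1,2}\sigma_k\vec Q(\cdot-\xi_{k,n})\Big\|\to0,\qquad|\xi_{1,n}-\xi_{2,n}|\to\infty .
\]
\end{definition}

The next three theorems are the main results of C\^ote, Martel, Yuan and Zhao \cite{CMYZ}. The contribution of the present paper is a simpler proof.

\begin{theorem}\label{th:1}
The signs of a $2$-solitary wave satisfy $\sigma_1=-\sigma_2$.
\end{theorem}

\begin{theorem}[Description]\label{th:2}
Let $u$ be a $2$-solitary wave. There are $T>0$, functions $z_1,z_2:[T,\infty)\to\RR^N$ and a unit vector $\omega^\infty$ such that
\begin{equation}\label{th2a}
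\Big\|u(t)-\sum_{k=1,2}\sigma_kQ(\cdot-z_k(t))\Big\|_{H^1}+\|\partial_tu(t)\|_{L^2}\lesssim t^{-1}\qquad(t\ge T)
\end{equation}
and, as $t\to\infty$,
\begin{gather}
|z_1(t)-z_2(t)|=\log t-\frac{N-1}2\log\log t+c_0+o(1),\label{th2b}\\
\frac{z_1(t)-z_2(t)}{\log t}\to\omega^\infty,\qquad\frac{z_1(t)}{\log t}\to\frac{\omega^\infty}2,\qquad\frac{z_2(t)}{\log t}\to-\frac{\omega^\infty}2.\label{th2c}
\end{gather}
The constant $c_0$, given in \eqref{constants}, does not depend on $u$.
\end{theorem}

\begin{theorem}[Classification]\label{th:3}
There are $C,\delta>0$ and a Lipschitz map $H$ from
\[
\mathcal V_\delta=\big\{(L,\vec\phi)\in\RR^N\times\HH:\ |L|>10|\log\delta|,\ \|\vec\phi\|<\delta\big\}
\]
to $\RR^2$, with $|H(L,\vec\phi)|<C(e^{-|L|/2}+\|\vec\phi\|)$, such that the following holds. For $(L,\vec\phi)\in\mathcal V_\delta$ and $|h_1|+|h_2|<\delta$, the initial data
\begin{equation}\label{data}
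\vec u(0)=(\vec Q+h_1\vec Y^+)(\cdot-\tfrac L2)-(\vec Q+h_2\vec Y^+)(\cdot+\tfrac L2)+\vec\phi
\end{equation}
generate a $2$-solitary wave if and only if $(h_1,h_2)=H(L,\vec\phi)$.
\end{theorem}

We work on unit time intervals, and freeze the two centers on each of them. The main estimate (Proposition~\ref{pr:key}) reads
\begin{equation}\label{idea}
\|\text{remainder at time }n\|^2+q(\text{distance})^2\lesssim\int_n^{n+1}\|\partial_tu\|_{L^2}^2\ud t .
\end{equation}
By \eqref{energy}, a solution starting near two distant ground states is then a $2$-solitary wave exactly when its energy never falls below $2J(Q)$. Theorems~\ref{th:1} and~\ref{th:2} follow from a weighted sum of the inequalities \eqref{idea}. Existence in Theorem~\ref{th:3} follows from the sharp Sobolev inequality for the positive and negative parts of $u$. Uniqueness and the Lipschitz bound follow from the linear version of \eqref{idea}, applied to the difference of two solutions.

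\subsection{Previous results}
Multi-solitary waves of \eqref{nlkg} were first constructed by Feireisl \cite{F}, by a variational method under symmetry assumptions. After \cite{CMYZ}, C\^ote, Martel and Yuan \cite{CMY} proved soliton resolution for $N=1$. Ishizuka and Nakanishi \cite{IN} classified all the solutions starting near two distant opposite ground states. Their result includes the manifold of Theorem~\ref{th:3} and goes well beyond what is proved here. For more than two waves, see \cite{CD,I1,I2,I3}.

The proof in \cite{CMYZ} modulates positions and velocities, separates the stable and unstable modes, and controls the rest by a coercive modified energy. For Theorem~\ref{th:3}, this analysis is repeated for the difference of two modulated solutions, and a fixed point argument converts the result to the coordinates \eqref{data}. The later treatments known to us also rely on a spectral splitting and a damped energy estimate. Here Lemma~\ref{le:obs} replaces these tools, differences are not modulated, and we work with \eqref{data} directly.

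Several ideas are borrowed. From \cite{CMYZ} we take the use of the bound $E\ge2J(Q)$, both to limit the dissipation and to exclude equal signs, and the plan of a topological construction followed by a difference estimate. In particular, the dissipation controls the unstable modes in \cite[Proposition 3.1]{CMYZ}; this is the closest precursor of \eqref{idea}. Our orthogonality condition is that of \cite{IN,I3}. The bound of the remainder by the interaction, the resulting constraint on the sign of the interaction energy, and the gradient form of the law of motion appear in \cite[Sections 2 and 3]{I3}, where they rest on the spectral splitting.

Outside this subject, estimating an energy by the dissipation on unit intervals is Nakao's method \cite{Na}. Lemma~\ref{le:obs} is proved by the compactness-uniqueness argument of control theory, as in \cite{Z}. Inequality \eqref{idea} is akin to the gradient inequalities of \cite{HJ,OR}. Miranda's theorem is applied to positive and negative parts in the study of nodal elliptic solutions \cite{CSS}, and invariant cones are a classical tool for invariant manifolds \cite{BJ}.

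Section~\ref{S:2} establishes \eqref{idea} and the energy criterion. Section~\ref{S:3} contains the proofs of Theorems~\ref{th:1} and~\ref{th:2}, and Section~\ref{S:4} that of Theorem~\ref{th:3}. No earlier result on multi-solitary waves is used.

\subsection{Recollection on the ground state}
We use three classical facts.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} $Q\in H^3$ and, for some $\kappa>0$, $q(r)\sim-q'(r)\sim\kappa r^{-\frac{N-1}2}e^{-r}$ as $r\to\infty$ \cite{BL,GNN}. In particular $|q'|\lesssim q$.
\item\label{Q2} The solutions in $H^1$ of $\LL w=0$ are the linear combinations of the functions $\partial_{x_j}Q$ \cite{W,K,CGNT}.
\item\label{Q3} If $v\in H^1$ and $\|v\|_{L^{p+1}}=\|Q\|_{L^{p+1}}$, then $\|v\|_{H^1}\ge\|Q\|_{H^1}$, and so $J(v)\ge J(Q)$. Indeed, the embedding $H^1\subset L^{p+1}$ has a positive radial extremal \cite{Li}, which is a multiple of $Q$ by uniqueness.
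\end{enumerate}
We set
\begin{equation}\label{constants}
c_1=\|\partial_{x_1}Q\|_{L^2}^2,\qquad g=\int Q^pe^{-x_1}\ud x,\qquad c_0=\log\frac{\kappa g}{\alpha c_1}.
\end{equation}
The symbol $\sim$ means that the ratio tends to $1$. The constants $c,C>0$ and those implied by $\lesssim$ and $O$ depend only on $N,p,\alpha$. So do the smallness thresholds in Section~\ref{S:2}.

\section{Dynamics near two solitary waves}\label{S:2}

Fix two signs $\sigma_1,\sigma_2$ and let $\sigma=\sigma_1\sigma_2$. For $z=(z_1,z_2)\in\RR^{2N}$ with $r=|z_1-z_2|\ge1$, write
\begin{gather*}
\omega=\frac{z_1-z_2}r,\qquad Q_k=\sigma_kQ(\cdot-z_k),\qquad R_z=Q_1+Q_2,\qquad\vec R_z=(R_z,0),\\
G_z=-J'(R_z)=f(R_z)-f(Q_1)-f(Q_2),\qquad\LL_z=J''(R_z)=-\Delta+1-f'(R_z),\\
I(r)=J(R_z)-2J(Q),\qquad B_z(\vec w)=\langle\LL_zw,w\rangle+\|\dot w\|_{L^2}^2 .
\end{gather*}
By Euclidean invariance, $I$ depends only on $r$. Since $2<p<p^*$, H\"older's inequality in $L^{p+1}$ shows that $J''$, with values in the bilinear forms on $H^1$, is Lipschitz on bounded subsets of $H^1$. Hence, for $\|\vec w\|\le1$,
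\begin{equation}\label{taylor}
E(\vec R_z+\vec w)-2J(Q)=I(r)-\langle G_z,w\rangle+\tfrac12B_z(\vec w)+O(\|\vec w\|^3).
\end{equation}

\subsection{Nonlinear interactions}

\begin{lemma}\label{le:int}
We have
\begin{gather}
\|G_z\|_{L^2}+\|\LL_z\nabla Q_k\|_{L^2}\lesssim q(r),\label{G}\\
\langle\partial_{x_i}Q_k,\partial_{x_j}Q_l\rangle=c_1\delta_{ij}\delta_{kl}+O(q(r)^{1/2}),\label{gram}\\
\langle G_z,\nabla Q_1\rangle=-\langle G_z,\nabla Q_2\rangle=I'(r)\,\omega,\label{force}\\
I'(r)\sim\sigma g\,q(r)\quad\text{and}\quad I(r)\sim-\sigma g\,q(r)\quad\text{as }r\to\infty.\label{I}
\end{gather}
\end{lemma}

\begin{proof}
By \ref{Q1}, $Q(x)$ is comparable to $(1+|x|)^{-\frac{N-1}2}e^{-|x|}$. The triangle inequality therefore gives the pointwise bound
\begin{equation}\label{product}
|Q_1Q_2|\lesssim q(r).
\end{equation}
Since $\LL_z\nabla Q_k=(f'(Q_k)-f'(R_z))\nabla Q_k$, $|\nabla Q|\lesssim Q$ and $|f''(s)|\lesssim|s|^{p-2}$, we have
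\[
|G_z|+|\LL_z\nabla Q_k|\lesssim|Q_1Q_2|\big(|Q_1|^{p-2}+|Q_2|^{p-2}\big)\lesssim q(r)\big(|Q_1|^{p-2}+|Q_2|^{p-2}\big),
\]
which proves \eqref{G}. Also $\int|Q_1Q_2|\lesssim q(r)^{1/2}\int Q^{1/2}$. This gives \eqref{gram}, as $Q$ is radial, and it shows that $I(r)\to0$. Identity \eqref{force} is obtained by differentiating $J(R_z)$ with respect to $z_k$.

Now take $z_1=0$ and $z_2=(-r,0,\dots,0)$. For fixed $x$, $Q_2(x)/q(r)\to\sigma_2e^{-x_1}$, so $G_z/q(r)\to\sigma_2f'(Q)e^{-x_1}$ pointwise. As $G_z/q(r)$ is uniformly bounded, dominated convergence in \eqref{force} yields
\[
\frac{I'(r)}{q(r)}\to\sigma\int\partial_{x_1}(Q^p)e^{-x_1}\ud x=\sigma g .
\]
The asymptotics of $I$ follow by l'H\^opital's rule.
\end{proof}

\subsection{Choice of the centers}
For $\vec u,\vec w\in\HH$, define
\[
d(\vec u,z)=\|\vec u-\vec R_z\|+q(|z_1-z_2|),\qquad
m_z(\vec w)=\Big(\big\langle w+\tfrac1{2\alpha}\dot w,\nabla Q_k\big\rangle\Big)_{k=1,2}\in\RR^{2N}.
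\]

\begin{lemma}\label{le:center}
If $d=d(\vec u,\xi)$ is small enough, there is $z\in\RR^{2N}$ such that
\[
m_z(\vec u-\vec R_z)=0,\qquad|z-\xi|+d(\vec u,z)\lesssim d,
\]
and
\begin{equation}\label{shift}
c_1(z-\xi)=-m_\xi(\vec u-\vec R_\xi)+O(d^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives
\begin{equation}\label{dR}
R_z-R_\xi=-\sum_{k}\sigma_k(z_k-\xi_k)\cdot\nabla Q(\cdot-\xi_k)+O_{L^2}(|z-\xi|^2).
\end{equation}
By \eqref{gram}, $|z-\xi|\lesssim\|R_z-R_\xi\|_{L^2}$ on a closed ball of fixed small radius around $\xi$. Let $z$ minimize $\|u+\frac1{2\alpha}\dot u-R_z\|_{L^2}$ on this ball. Comparison with $\xi$ gives $\|R_z-R_\xi\|_{L^2}\lesssim d$. Thus $|z-\xi|\lesssim d$, and $d(\vec u,z)\lesssim d$ by \ref{Q1}. In particular the minimum is interior, so $m_z(\vec u-\vec R_z)=0$. Finally,
\[
m_\xi(\vec u-\vec R_\xi)=(m_\xi-m_z)(\vec u-\vec R_z)+m_\xi(\vec R_z-\vec R_\xi).
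\]
The first term is $O(d^2)$. The second is $-c_1(z-\xi)+O(d^{3/2})$ by \eqref{dR} and \eqref{gram}.
\end{proof}

\subsection{Estimates on a unit time interval}
In this subsection and the next one, $z$ does not depend on time, and space-time norms are taken on $[0,1]\times\RR^N$. Set
\[
\PP_z=\partial_{tt}+2\alpha\partial_t+\LL_z,\qquad\|w\|_X=\sup_{0\le t\le1}\|\vec w(t)\|+\|w\|_{L^pL^{2p}} .
\]
Let $\vec w\in C([0,1],\HH)$ solve $\PP_zw=F\in L^1L^2$. Then
\begin{align}
\frac{\mathrm d}{\mathrm dt}B_z(\vec w)&=-4\alpha\|\partial_tw\|_{L^2}^2+2\langle F,\partial_tw\rangle,\label{dB}\\
2\alpha\frac{\mathrm d}{\mathrm dt}m_z(\vec w)&=\big(\langle F,\nabla Q_k\rangle-\langle w,\LL_z\nabla Q_k\rangle\big)_{k=1,2},\label{dm}\\
\|w\|_X&\lesssim\|\vec w(t_0)\|+\|F\|_{L^1L^2}\qquad\text{for each }t_0\in[0,1].\label{lin}
\end{align}
The two identities follow by pairing the equation with $\partial_tw$ and $\nabla Q_k$. In \eqref{lin}, the bound on $\|\vec w(t)\|$ comes from the energy inequality and Gronwall's lemma, since $f'(R_z)$ is bounded uniformly in $z$. The $L^pL^{2p}$ bound then follows from the Sobolev embedding if $N\le2$. If $N\ge3$, it follows by interpolation with the Strichartz estimate \cite[Lemma 2.2]{BRS}
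\[
\|w\|_{L^{p^*}L^{2p^*}}\lesssim\|\vec w(0)\|+\|(\partial_{tt}+2\alpha\partial_t-\Delta+1)w\|_{L^1L^2}.
\]

\begin{lemma}\label{le:local}
Let $u,\tilde u$ be solutions of \eqref{nlkg} with $d(\vec u(0),z)\le d$ and $d(\vec{\tilde u}(0),z)\le d$, where $d$ is small enough. Then both exist on $[0,1]$, and $w=u-R_z$, $v=u-\tilde u$ satisfy
\begin{alignat}{2}
\|w\|_X&\lesssim d,&\|\PP_zw-G_z\|_{L^1L^2}&\lesssim d^2,\label{loc1}\\
\|v\|_X&\lesssim\|\vec v(0)\|,\qquad&\|\PP_zv\|_{L^1L^2}&\lesssim d\,\|\vec v(0)\|.\label{loc2}
\end{alignat}
\end{lemma}

\begin{proof}
The equation is $\PP_zw=G_z+\mathcal N(w)$, with $\mathcal N(w)=f(R_z+w)-f(R_z)-f'(R_z)w$. We have
\[
|\mathcal N(w)-\mathcal N(\tilde w)|\lesssim\big(|w|+|\tilde w|+|w|^{p-1}+|\tilde w|^{p-1}\big)|w-\tilde w| .
\]
Since $p>2$, $\|w\|_{L^4}\le\|w\|_{L^2}+\|w\|_{L^{2p}}$ and so $\|w\|_{L^2L^4}\lesssim\|w\|_X$. On the unit ball of $X$, H\"older's inequality thus gives
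\[
\|\mathcal N(w)-\mathcal N(\tilde w)\|_{L^1L^2}\lesssim(\|w\|_X+\|\tilde w\|_X)\|w-\tilde w\|_X .
\]
By \eqref{lin} and \eqref{G}, the contraction principle in a ball of radius $Cd$ yields the solution and \eqref{loc1}. The same bounds applied to $\PP_zv=\mathcal N(w)-\mathcal N(\tilde w)$ yield \eqref{loc2}.
\end{proof}

\subsection{Observability}
Let $\chi(t)=t(1-t)$.

\begin{lemma}\label{le:obs}
Let $r$ be large enough. If $\vec w\in C([0,1],\HH)$, $\PP_zw\in L^1L^2$ and $m_z(\vec w(0))=0$, then
\[
\|\vec w(0)\|\lesssim\|\partial_tw\|_{L^2L^2}+\|\PP_zw\|_{L^1L^2}.
\]
\end{lemma}

\begin{proof}
Otherwise there are $z^n$ with $|z_1^n-z_2^n|\to\infty$, and $w_n$ with $m_{z^n}(\vec w_n(0))=0$, such that
\[
\|\vec w_n(0)\|=1,\qquad\partial_tw_n\to0\text{ in }L^2L^2,\qquad F_n=\PP_{z^n}w_n\to0\text{ in }L^1L^2 .
\]
By \eqref{lin}, $w_n$ is bounded in $X$. By \eqref{dm} and \eqref{G}, $m_{z^n}(\vec w_n(t))\to0$ uniformly on $[0,1]$.

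Fix $k$. Along a subsequence, $w_n(t,x+z_k^n)$ converges weakly in $H^1((0,1)\times\RR^N)$, and strongly in $L^2$ on bounded sets. The limit $W$ does not depend on $t$, so the equation gives $\LL W=0$. Passing to the limit in $\int_0^1m_{z^n}(\vec w_n)\ud t$ gives $\langle W,\nabla Q\rangle=0$. Hence $W=0$ by \ref{Q2}. As this holds for $k=1,2$ and $Q$ vanishes at infinity, we obtain $\iint f'(R_{z^n})w_n^2\to0$.

Pairing the equation with $\chi w_n$, we find
\begin{multline*}
\int_0^1\chi\|w_n\|_{H^1}^2\ud t=\int_0^1\Big\{\chi\|\partial_tw_n\|_{L^2}^2+(\chi'-2\alpha\chi)\langle\partial_tw_n,w_n\rangle\\
+\chi\langle f'(R_{z^n})w_n+F_n,w_n\rangle\Big\}\ud t\to0 .
\end{multline*}
So $\int_0^1\chi\|\vec w_n\|^2\ud t\to0$, and $\|\vec w_n(t_n)\|\to0$ for some $t_n\in[0,1]$. Then \eqref{lin} gives $\|\vec w_n(0)\|\to0$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:key}
Let $u$ solve \eqref{nlkg}. If $d=d(\vec u(0),z)$ is small enough and $m_z(\vec u(0)-\vec R_z)=0$, then $d\lesssim\|\partial_tu\|_{L^2L^2}$.
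\end{proposition}

\begin{proof}
Let $w=u-R_z$. Lemma~\ref{le:obs}, \eqref{loc1} and \eqref{G} give
\[
\|\vec w(0)\|\lesssim\|\partial_tu\|_{L^2L^2}+q(r)+d^2 .
\]
Next, an integration by parts in time shows that
\[
\int_0^1\chi\langle\PP_zw,\nabla Q_1\rangle\ud t=\int_0^1\Big\{(2\alpha\chi-\chi')\langle\partial_tu,\nabla Q_1\rangle+\chi\langle w,\LL_z\nabla Q_1\rangle\Big\}\ud t .
\]
The left side is $\frac16I'(r)\omega+O(d^2)$ by \eqref{loc1} and \eqref{force}. Hence \eqref{I} and \eqref{G} give $q(r)\lesssim\|\partial_tu\|_{L^2L^2}+d^2$. Altogether $d\lesssim\|\partial_tu\|_{L^2L^2}+d^2$, and $d^2$ is absorbed.
\end{proof}

\subsection{An energy criterion for 2-solitary waves}
For a solution $u$, let
\[
\EE(t)=E(\vec u(t))-2J(Q),\qquad D_n=\int_n^{n+1}\|\partial_tu\|_{L^2}^2\ud t .
\]
If $u$ is a $2$-solitary wave, then $\EE(t_n)\to0$ by \eqref{taylor}, so $\EE\ge0$ at all times by \eqref{energy}. The next proposition contains the converse. Given points $z^n\in\RR^{2N}$, we denote by $r_n$, $\omega_n$ the corresponding values of $r$, $\omega$, and we put $q_n=q(r_n)$ and $d_n=d(\vec u(n),z^n)$.

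\begin{proposition}\label{pr:trap}
Suppose that $d(\vec u(0),\xi)\le\varepsilon$ for some $\xi$, with $\varepsilon$ small enough, and that $\EE\ge0$ on $[0,T_{\max})$. Then $T_{\max}=\infty$, and there is a sequence $(z^n)_{n\ge0}$ such that
\begin{gather}
d_n^2\lesssim D_n,\qquad\sum_{n\ge0}D_n\lesssim\varepsilon,\label{trap1}\\
|z^{n+1}-z^n|+\sup_{n\le t\le n+1}\|\vec u(t)-\vec R_{z^n}\|\lesssim d_n,\label{trap2}\\
2\alpha c_1(z_k^{n+1}-z_k^n)=(-1)^kI'(r_n)\,\omega_n+O(d_n^{3/2}),\qquad k=1,2.\label{motion}
\end{gather}
In particular $d_n\to0$, and $u$ is a $2$-solitary wave.
\end{proposition}

\begin{proof}
By \eqref{taylor}, $\EE(0)\lesssim\varepsilon$. Hence $\int_0^{T_{\max}}\|\partial_tu\|_{L^2}^2\ud t\lesssim\varepsilon$. Fix $\varepsilon_0>0$ such that Lemma~\ref{le:local} and Proposition~\ref{pr:key} apply for $d\le\varepsilon_0$. We construct by induction points $z^n$ with
\[
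n<T_{\max},\qquad m_{z^n}(\vec u(n)-\vec R_{z^n})=0,\qquad d_n\le\varepsilon_0 .
\]
Lemma~\ref{le:center} provides $z^0$. Given $z^n$, Lemma~\ref{le:local} shows that $n+1<T_{\max}$ and that $d(\vec u(t),z^n)\lesssim d_n$ on $[n,n+1]$. Proposition~\ref{pr:key} gives $d_n^2\lesssim D_n\lesssim\varepsilon$. Lemma~\ref{le:center}, applied to $\vec u(n+1)$ and $z^n$, then provides $z^{n+1}$ with
\[
|z^{n+1}-z^n|+d_{n+1}\lesssim d_n\lesssim\sqrt\varepsilon .
\]
The constants do not depend on $n$, so $d_{n+1}\le\varepsilon_0$ if $\varepsilon$ is small. This completes the induction and proves \eqref{trap1} and \eqref{trap2}.

Finally, integrate \eqref{dm} on $[n,n+1]$ for $w=u-R_{z^n}$. By \eqref{loc1}, \eqref{G} and \eqref{force},
\[
2\alpha\,m_{z^n}(\vec u(n+1)-\vec R_{z^n})=I'(r_n)(\omega_n,-\omega_n)+O(d_n^2),
\]
and \eqref{motion} follows from \eqref{shift}.
\end{proof}

\section{Proofs of Theorems~\ref{th:1} and~\ref{th:2}}\label{S:3}

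Let $u$ be a $2$-solitary wave with signs $\sigma_1,\sigma_2$. Both theorems are invariant under time translation. We may therefore assume that Proposition~\ref{pr:trap} applies, with $\varepsilon$ as small as we wish.

\subsection{Size of the remainder}

\begin{lemma}\label{le:rem}
For all large $n$, we have $d_n\lesssim q_n$.
\end{lemma}

\begin{proof}
By \eqref{taylor} and \eqref{G},
\begin{equation}\label{M}
M_n:=\EE(n)-I(r_n)=O(d_n^2).
\end{equation}
By \eqref{I} and \eqref{trap2}, $|I(r_{n+1})-I(r_n)|\lesssim q_nd_n$. Thus \eqref{energy} reads $2\alpha D_n=M_n-M_{n+1}+O(q_nd_n)$. With \eqref{trap1} and Young's inequality, this gives
\[
c\,d_n^2\le M_n-M_{n+1}+Cq_n^2 .
\]
Fix an integer $j\ge0$, multiply by $\theta_n=e^{-\gamma|n-j|}$, where $0<\gamma\le1$, and sum over $n\ge0$. Summation by parts gives
\[
\sum_{n\ge0}\theta_n(M_n-M_{n+1})=\theta_0M_0+\sum_{n\ge1}(\theta_n-\theta_{n-1})M_n\le Ce^{-\gamma j}+C\gamma\sum_{n\ge0}\theta_nd_n^2 .
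\]
We fix $\gamma$, depending only on $N,p,\alpha$, so small that the last sum is absorbed. Then
\[
d_j^2\lesssim e^{-\gamma j}+\sum_{n\ge0}e^{-\gamma|n-j|}q_n^2 .
\]
Since $|q'|\lesssim q$ and $|r_{n+1}-r_n|\lesssim\sqrt\varepsilon$, for small $\varepsilon$ we have $q_n^2\le e^{\gamma|n-j|/2}q_j^2$ for all $n,j$. So the sum is $O(q_j^2)$. Taking $n=0$ also shows that $e^{-\gamma j}\le q_j^2$ for large $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}
By \eqref{M}, Lemma~\ref{le:rem} and \eqref{I},
\[
0\le\EE(n)=I(r_n)+O(q_n^2)=(-\sigma g+o(1))\,q_n .
\]
Since $g>0$ and $q_n>0$, this forces $\sigma=-1$.\qed

\subsection{Proof of Theorem~\ref{th:2}}
Let $s_n=-I'(r_n)/(\alpha c_1)$, so that $s_n\sim\frac g{\alpha c_1}q_n$. Subtracting and adding the two equations \eqref{motion}, and using Lemma~\ref{le:rem}, we get for large $n$
\[
r_{n+1}\omega_{n+1}=(r_n+s_n)\,\omega_n+O(q_n^{3/2}),\qquad z_1^{n+1}+z_2^{n+1}=z_1^n+z_2^n+O(q_n^{3/2}).
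\]
The first relation implies $r_{n+1}-r_n=s_n+O(q_n^{3/2})$, and then $|\omega_{n+1}-\omega_n|\lesssim q_n^{3/2}$. As $(1/q)'\sim1/q$ by \ref{Q1}, the mean value theorem gives
\[
\frac1{q_{n+1}}-\frac1{q_n}\to\frac g{\alpha c_1},\qquad\text{hence}\qquad q_n\sim\frac{\alpha c_1}{g\,n}.
\]
In particular $\sum q_n^{3/2}<\infty$. So $\omega_n$ has a limit $\omega^\infty$, and $z_1^n+z_2^n$ converges. Taking logarithms and using \ref{Q1}, we obtain $r_n+\frac{N-1}2\log r_n=\log n+c_0+o(1)$. Thus $r_n\sim\log n$, and
\[
r_n=\log n-\frac{N-1}2\log\log n+c_0+o(1).
\]
Let $z(t)$ be the piecewise affine function with $z(n)=z^n$. The above proves \eqref{th2b} and \eqref{th2c}. Estimate \eqref{th2a} follows from \eqref{trap2} and $d_n\lesssim q_n\lesssim1/n$.\qed

\section{Proof of Theorem~\ref{th:3}}\label{S:4}

\subsection{Energy of the initial data}
From now on $\sigma_1=1$ and $\sigma_2=-1$. We use three small constants $\lambda,\eta,\delta$, chosen in this order, with $\delta\ll\eta\ll\lambda^6$. Let $(L,\vec\phi)\in\mathcal V_\delta$, $\xi=(\frac L2,-\frac L2)$ and $h\in K=[-\eta,\eta]^2$. Denote by $u_h$ the solution with data \eqref{data}, and by $\EE_h$ the corresponding function $\EE$. Thus
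\[
\vec u_h(0)=\vec R_\xi+\vec W_L(h)+\vec\phi,\qquad\vec W_L(h)=h_1\vec Y^+(\cdot-\tfrac L2)-h_2\vec Y^+(\cdot+\tfrac L2),
\]
and $d(\vec u_h(0),\xi)\lesssim\eta$.

The matrix of the quadratic form $h\mapsto B_\xi(\vec W_L(h))$ converges as $|L|\to\infty$. Its off-diagonal entries tend to $0$, and its diagonal entries tend to $-\nu_0^2+(\nu^+)^2=-2\alpha\nu^+<0$. By Young's inequality, for small $\delta$,
\begin{equation}\label{neg}
B_\xi(\vec W_L(a)+\vec\psi)\le-c|a|^2+C\|\vec\psi\|^2\qquad\text{for all }a\in\RR^2,\ \vec\psi\in\HH .
\end{equation}
Inserting this in \eqref{taylor} and using $q(|L|)\lesssim e^{-|L|}$, we obtain
\begin{equation}\label{E0}
\EE_h(0)\le-c|h|^2+C\big(e^{-|L|}+\|\vec\phi\|^2\big)\qquad(h\in K).
\end{equation}

\subsection{Existence}

\begin{proposition}\label{pr:exist}
For each $(L,\vec\phi)\in\mathcal V_\delta$, there is $h\in K$ such that $u_h$ is a $2$-solitary wave.
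\end{proposition}

\begin{proof}
Suppose not, and consider the relatively open set
\[
\mathcal O=\{(h,t)\in K\times[0,\infty):\ t<T_{\max}(u_h),\ \EE_h(t)<0\}.
\]
Its fiber over each $h$ is nonempty by Proposition~\ref{pr:trap}, and is an interval by \eqref{energy}. By \eqref{E0}, $\mathcal O$ contains $\partial K\times\{0\}$. For each $h\in K$, choose a time $t_h$ and a neighborhood $U_h$ in $K$ with $U_h\times\{t_h\}\subset\mathcal O$. We take $t_h=0$ if $h\in\partial K$, and $U_h\cap\partial K=\emptyset$ otherwise. Averaging these times with a partition of unity gives a continuous function $\tau$ on $K$ such that
\begin{equation}\label{tau}
(h,\tau(h))\in\mathcal O\quad\text{for all }h\in K,\qquad\tau=0\quad\text{on }\partial K .
\end{equation}

For $u\in H^1$, let $u_\pm=\max(\pm u,0)$ and
\[
\Psi_1(u)=\int u_+^{p+1}-\int Q^{p+1},\qquad\Psi_2(u)=\int u_-^{p+1}-\int Q^{p+1}.
\]
We have $|(R_\xi)_\pm-Q(\cdot\mp\frac L2)|=\min(|Q_1|,|Q_2|)$, which tends to $0$ in $L^{p+1}$ as $|L|\to\infty$ by \eqref{product}. Taylor's formula at $R_\xi$ therefore gives
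\[
\Psi_k(u_h(0))=(p+1)\langle Q^p,Y\rangle\,h_k+O(\eta^2)+o(1)\qquad\text{as }\delta\to0,
\]
uniformly in $h$, $L$ and $\vec\phi$. Here $\langle Q^p,Y\rangle>0$. So the continuous function $h\mapsto\Psi_k(u_h(\tau(h)))$ is positive on the side $h_k=\eta$ of $K$ and negative on the side $h_k=-\eta$. By the Poincar\'e--Miranda theorem \cite{Mi}, two continuous functions on $K$ with these sign properties have a common zero $h$.

For this $h$ and $u=u_h(\tau(h))$, \ref{Q3} yields $J(u)=J(u_+)+J(u_-)\ge2J(Q)$. Hence $\EE_h(\tau(h))\ge0$, which contradicts \eqref{tau}.
\end{proof}

\subsection{Difference of two 2-solitary waves}

\begin{proposition}\label{pr:cone}
Let $\lambda>0$ be small enough. Let $u,\tilde u$ be $2$-solitary waves on $[0,\infty)$ with $d(\vec u(0),\xi)\le\lambda^6$ and $d(\vec{\tilde u}(0),\xi)\le\lambda^6$. Then $v=u-\tilde u$ satisfies
\[
B_\xi(\vec v(0))\ge-2\lambda\|\vec v(0)\|^2 .
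\]
\end{proposition}

\begin{proof}
Define
\[
P(t)=\langle J''(u(t))v(t),v(t)\rangle+\|\partial_tv(t)\|_{L^2}^2+\lambda\|v(t)\|_{L^2}^2 .
\]
Since $J''(u(0))=\LL_\xi+O(\lambda^6)$, it suffices to prove $P(0)\ge0$. Assume that $P(0)<0$, and set
\[
b_n=\|\vec v(n)\|,\qquad V_n=\int_n^{n+1}\|\partial_tv\|_{L^2}^2\ud t .
\]
Proposition~\ref{pr:trap} applies to both solutions, so $\sum V_n\lesssim\lambda^6$. Let $z^n$ be the centers it gives for $u$; then $d_n\lesssim\lambda^3$. We prove by induction that
\begin{equation}\label{ind}
b_n\le\lambda^2\qquad\text{and}\qquad P(n)\le P(0).
\end{equation}
This is true for $n=0$. Assume it for some $n$, write $z=z^n$, and take space-time norms on $[n,n+1]$. By \eqref{loc2} and \eqref{trap2}, on this interval,
\begin{equation}\label{approx}
\|v\|_X\lesssim b_n,\quad\|\PP_zv\|_{L^1L^2}\lesssim\lambda^2b_n,\quad P=B_z(\vec v)+\lambda\|v\|_{L^2}^2+O(\lambda^2b_n^2).
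\end{equation}

\emph{Step 1: the dissipation controls $b_n$.}
Let $\pi$ be the $L^2$-orthogonal projection of $v(n)+\frac1{2\alpha}\partial_tv(n)$ on the span of the functions $\partial_{x_j}Q_k$. Then $\|\pi\|_{L^2}\lesssim b_n$, and $\|\LL_z\pi\|_{L^2}\lesssim\lambda^3b_n$ by \eqref{G} and \eqref{gram}. The function $w(t)=v(t)-\pi$ satisfies $m_z(\vec w(n))=0$ and $\PP_zw=\PP_zv-\LL_z\pi$. Lemma~\ref{le:obs} gives $\|\vec w(n)\|\lesssim\sqrt{V_n}+\lambda^2b_n$, and so
\[
|B_z(\vec v(n))|=\big|B_z(\vec w(n))+\langle\LL_z\pi,2v(n)-\pi\rangle\big|\lesssim V_n+\lambda^2b_n^2 .
\]
As $P(n)<0$, \eqref{approx} now shows that $\lambda\|v(n)\|_{L^2}^2\lesssim V_n+\lambda^2b_n^2$. Moreover, $b_n^2\le B_z(\vec v(n))+C\|v(n)\|_{L^2}^2$ because $f'(R_z)$ is bounded. Thus $\lambda b_n^2\lesssim V_n+\lambda^2b_n^2$, and for small $\lambda$,
\begin{equation}\label{bn}
\lambda b_n^2\lesssim V_n .
\end{equation}

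\emph{Step 2: end of the induction.}
By \eqref{approx} and \eqref{bn}, $b_{n+1}\lesssim b_n\lesssim\lambda^{5/2}$, so $b_{n+1}\le\lambda^2$. By \eqref{dB}, \eqref{approx} and \eqref{bn},
\[
P(n+1)-P(n)\le-4\alpha V_n+C\lambda b_n\sqrt{V_n}+C\lambda^2b_n^2\le\big(-4\alpha+C\sqrt\lambda\,\big)V_n\le0 .
\]

Hence \eqref{ind} and \eqref{bn} hold for all $n$. This is absurd, since it gives
\[
0<-P(0)\le-P(n)\lesssim b_n^2\lesssim V_n/\lambda\to0.\qedhere
\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:3}}
Suppose that $(L,\vec\phi,h)$ and $(\tilde L,\vec{\tilde\phi},\tilde h)$ belong to $\mathcal V_\delta\times K$ and generate $2$-solitary waves $u$ and $\tilde u$. We claim that
\begin{equation}\label{lip}
|h-\tilde h|\lesssim|L-\tilde L|+\|\vec\phi-\vec{\tilde\phi}\| .
\end{equation}
This is clear if $|L-\tilde L|>\eta$. Otherwise $d(\vec u(0),\xi)+d(\vec{\tilde u}(0),\xi)\lesssim\eta$, so Proposition~\ref{pr:cone} applies. Since $Q,Y\in H^2$,
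\[
\vec v(0)=\vec W_L(h-\tilde h)+\vec\psi,\qquad\|\vec\psi\|\lesssim|L-\tilde L|+\|\vec\phi-\vec{\tilde\phi}\| .
\]
By \eqref{neg},
\[
0\le B_\xi(\vec v(0))+2\lambda\|\vec v(0)\|^2\le-(c-C\lambda)|h-\tilde h|^2+C\|\vec\psi\|^2,
\]
and \eqref{lip} follows because $\lambda$ is small.

By Proposition~\ref{pr:exist} and \eqref{lip}, for each $(L,\vec\phi)\in\mathcal V_\delta$ exactly one $h\in K$ generates a $2$-solitary wave. Call it $H(L,\vec\phi)$. The map $H$ is Lipschitz by \eqref{lip}. For this $h$ we have $\EE_h(0)\ge0$, so \eqref{E0} gives $|H(L,\vec\phi)|<C(e^{-|L|/2}+\|\vec\phi\|)$. As $K$ contains every $h$ with $|h_1|+|h_2|<\delta$, the theorem is proved.\qed

\end{document}
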